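\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\capp}{cap}

\begin{document}

\title[Volumes of representations of hyperbolic lattices]{Integrality and uniform rigidity for volumes of representations of hyperbolic lattices}
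\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Kim proved that the volume of a representation of a nonuniform lattice of $\SO(n,1)$ is locally constant when $n\geq4$. For odd $n\geq5$ we strengthen this to an integrality theorem. The volume depends only on the connected component of the complex representation variety. After multiplication by an integer depending only on $n$, the volume of a representation of a torsion-free lattice is the Borel regulator of an integral $K$-theory class of the field of definition of that component. Nothing is assumed about the images of the cusp groups. We also show, for all $n\geq4$ and all lattices, that the maximal volume is separated from the other values by a constant depending only on $n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice $\Gamma$ in $G=\SO_0(n,1)$ and put $M=\Gamma\backslash\Hn$. Every homomorphism $\rho:\Gamma\to G$ has a volume $\vol(\rho)$. If $M$ is a closed manifold, one pulls back the volume form of $\Hn$ by a $\rho$-equivariant map and integrates over $M$. If $M$ has cusps, something must be prescribed at infinity. Dunfield \cite{Du} and Francaviglia \cite{Fr} cone off the map in each cusp, while Bucher--Burger--Iozzi \cite{BBI13} use bounded cohomology. The results agree \cite{KK,Ki16}. Restriction to a subgroup of finite index multiplies the volume by the index, and this defines $\vol(\rho)$ when $\Gamma$ has torsion. For $n\geq3$ one has $|\vol(\rho)|\leq\vol(M)$, with equality only for the conjugates of the inclusion under isometries \cite{FK,BBI13}.

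For uniform lattices the volume is locally constant on $\Hom(\Gamma,G)$ \cite{Rez,BCG07}. Kim and Kim \cite[Theorem 1.1]{KK} proved the same for nonuniform lattices when $n\geq4$. Each lattice therefore has finitely many volumes. Their theorem does not identify these numbers, and it gives no information that is uniform in $\Gamma$.

In even dimensions $n\geq4$ much more is known. Bucher--Burger--Iozzi \cite{BBI21} showed that, for torsion-free $\Gamma$, the number $2\vol(\rho)/\vol(S^n)$ is rational with a denominator depending only on $n$. Another proof is in \cite{Ki22}. They point out that in odd dimensions the nature of the values is not understood, beyond the finiteness given by \cite{KK}. Our first aim is to prove an integrality theorem in odd dimensions.

Let $\mathbf G$ be the special orthogonal group of $x_1^2+\dots+x_n^2-x_0^2$, viewed as an algebraic group over $\Q$. The algebraic set $\Hom(\Gamma,\mathbf G(\C))$ is defined over $\Q$. For a connected component $Z$ of this set, let $k_Z\subset\C$ be the smallest number field that contains $\sqrt{-1}$ and over which $Z$ is defined. If some point of $Z$ has its matrix entries in a number field $k$, then $k_Z\subset k(\sqrt{-1})$. Let $\reg:K_n(\C)\to\R$ be the Borel regulator, normalized as in Section \ref{sec:pre}.

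\begin{theorem}\label{thm:main}
Let $n\geq5$ be odd. There is an integer $d_n\geq1$, depending only on $n$, with the following property. For every torsion-free lattice $\Gamma<G$ and every connected component $Z$ of $\Hom(\Gamma,\mathbf G(\C))$, there is a class $\kappa_Z\in K_n(k_Z)$ such that
\[ d_n\vol(\rho)=\reg(\kappa_Z)\qquad\text{for all }\rho\in Z\cap\Hom(\Gamma,G). \]
\end{theorem}

A path in $\Hom(\Gamma,G)$ stays in a single $Z$. So Theorem \ref{thm:main} contains the theorem of Kim and Kim in odd dimensions, and our proof does not use theirs. The known structure of the groups $K_n(k)$ gives more.

\begin{corollary}\label{cor:main}
Let $n\geq5$ be odd.
\begin{enumerate}
\item Two representations of a lattice in $G$ have the same volume whenever they can be joined by a path of representations in $\mathbf G(\C)$.
\item Let $k\subset\C$ be a number field containing $\sqrt{-1}$. Consider all representations, of all torsion-free lattices, that lie in a component with $k_Z\subset k$. Their volumes generate a finitely generated subgroup of $\R$ of rank at most $[k:\Q]/2$.
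\item There is a positive rational multiple $v_n$ of the covolume of $G\cap\mathbf G(\Z)$ such that $\vol(\rho)\in v_n\Z$ whenever $\Gamma$ is torsion-free and $k_Z=\Q(\sqrt{-1})$. This applies to every $\rho$ with rational entries.
\end{enumerate}
\end{corollary}

The closest earlier result is Goncharov's theorem \cite{Go} that $\vol(M)$ is the regulator of a class in $K_n(\Qb)\otimes\Q$. See also Neumann--Yang \cite{NY} for $n=3$, and Kuessner \cite{Ku} for representations that extend to the ambient Lie group. In these results the cusp groups act through the lattice embedding. In Theorem \ref{thm:main} they act arbitrarily, and in this generality the statement is false for $n=3$.

Integrality in even dimensions has a second consequence: the maximal volume is isolated uniformly over all torsion-free lattices. Theorem \ref{thm:main} does not give this, because the field $k_Z$ varies. We prove it by a separate argument, which works in both parities and allows torsion.

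\begin{theorem}\label{thm:gap}
For every $n\geq4$ there is $\varepsilon_n>0$ with the following property. If $\Gamma<G$ is any lattice and $\rho:\Gamma\to G$ is not conjugate to the inclusion by an isometry, then
\[ |\vol(\rho)|\leq\vol(M)-\varepsilon_n. \]
\end{theorem}

With a constant depending on $\Gamma$, this follows from \cite{KK} and volume rigidity. Our constant comes from a compactness argument and is not explicit.

To prove Theorem \ref{thm:main} we close up the cusps algebraically. Write $n=2m-1$. For a linear representation $E$ of $\Gamma$, the Adams operation $\psi^2E=\Sym^2E-\Lambda^2E$ multiplies the Borel class by $2^m$. On a cusp torus, $\psi^2E$ agrees up to extensions with the pullback of $E$ by the doubling map, which has degree $2^{n-1}$. The boundary of $\psi^2E-2^{n-1}E$ can therefore be filled by a universal chain. We obtain a closed cycle whose regulator is a fixed multiple of $(2^m-2^{n-1})\vol(\rho)$, and this factor is nonzero for $n\geq5$. Separating classes by their weights under multiplication on a torus is an old device; see for instance Sullivan \cite{Sul}. We take the use of half-spin representations from \cite{Go}. Continuous cohomology relative to Borel subgroups was used in dimension $3$ by Pitsch--Porti \cite{PP}.

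For Theorem \ref{thm:gap} we use the natural map of Besson--Courtois--Gallot \cite{BCG95}, as Francaviglia--Klaff \cite{FK} did for volume rigidity. Almost maximal volume makes this map almost isometric on the thick part. We show that a very thin point is the centre of a sphere that is thick away from a neighbourhood of a set of codimension two. Stability in Liouville's theorem then controls the map at the centre.

\subsection*{Structure of the paper}
Section \ref{sec:pre} contains the background on homology and $K$-theory. In Section \ref{sec:volume} we express the volume by a chain whose boundary consists of tori. We fill these tori in Section \ref{sec:cap}, construct $\kappa_Z$ in Section \ref{sec:class}, and prove Theorem \ref{thm:main} in Section \ref{sec:odd}. Sections \ref{sec:natural} and \ref{sec:gap} prove Theorem \ref{thm:gap}. Section \ref{sec:sharp} shows which hypotheses cannot be dropped.

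\section{Preliminaries}\label{sec:pre}

Until the end of Section \ref{sec:odd}, $n=2m-1\geq5$, and $\Qb$ is a subfield of $\C$.

\subsection{Group homology and continuous cohomology}
We write $C_*(\Lambda)$ for the integral bar complex of a discrete group $\Lambda$ and $H_*(\Lambda)$ for its homology. A homomorphism and its induced chain map are denoted by the same letter. For $g\in\Lambda$ put $x^g=g^{-1}xg$. The usual prism operator $P_g$ is natural in $(\Lambda,g)$ and satisfies
\[ \partial P_gx+P_g\partial x=x-x^g . \]
Continuous cohomology $H_c^*$ always has real coefficients.

Let $D_N\subset B_N\subset\GL_N$ be the diagonal and the upper triangular subgroups. Let $\Mon(R)$ be the group of monomial matrices in $\GL(R)=\bigcup_N\GL_N(R)$. In the upper half-space model, let $L<G$ be the group of similarities of $\R^{n-1}$ whose rotational part lies in a fixed maximal torus of $\SO(n-1)$. This group is connected and solvable. The following facts are standard.

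\begin{lemma}\label{lem:borel}
For every commutative $\Q$-algebra $R$, the projection $B_N(R)\to D_N(R)$ is an isomorphism on integral homology. The restriction $H_c^*(B_N(\C))\to H_c^*(D_N(\C))$ is an isomorphism, and $H_c^q(L)=0$ for $q\geq2$.
\end{lemma}

\begin{proof}
The unitriangular group $U(R)$ has a central series whose quotients are $\Q$-vector spaces. On these, $d=\mathrm{diag}(2^N,\dots,2)$ acts by positive powers of $2$. By the spectral sequences of this series, $H_q(U(R))$ for $q>0$ is a $\Q$-vector space on which $d-1$ is invertible. As $d$ is central in $D_N(R)$, we get $H_*(D_N(R);H_q(U(R)))=0$. This proves the first claim.

The same argument applies in continuous cohomology, with the Lie algebra cohomology of the unipotent radical in place of $H_q(U(R))$. It gives the second claim. Applied to a dilation in $L$, it gives $H_c^*(L)=H_c^*(\R)$.
\end{proof}

\subsection{The Borel regulator}
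The group $\GL_N(\C)$ acts on the symmetric space of positive Hermitian matrices by $h\mapsto ghg^*$. It preserves the closed real form
\[ \beta=(\sqrt{-1})^{m-1}\tr(\theta^n),\qquad\theta=h^{-1}dh. \]
Let $b(g_0,\dots,g_n)$ be the integral of $\beta$ over the geodesic simplex with vertices $g_jg_j^*$. This is a continuous cocycle. It is additive under block sums, and in particular it is compatible with stabilization. It vanishes identically on $\Mon(\C)$, because the diagonal matrices form a flat on which $\theta^2=0$.

We define $\reg$ as the composite of the Hurewicz map $K_n(\C)\to H_n(\GL(\C))$ with $b$. It is a nonzero multiple of Borel's regulator; see \cite{Bu}. For a subfield $k\subset\C$ we also write $\reg$ for the induced map on $K_n(k)$.

\subsection{Algebraic $K$-theory}
We use the following results.
\begin{itemize}
\item[(K1)] A class $x\in K_n(\Qb)$ is torsion if $\reg(\gamma x)=0$ for all $\gamma\in\Gal(\Qb/\Q)$. For a totally imaginary number field $k$, the group $K_n(k)$ is finitely generated of rank $[k:\Q]/2$. These are theorems of Borel \cite{Bo}, Quillen and Soul\'e; see \cite[Chapters IV--V]{We}.
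\item[(K2)] For such $k$, the map $K_n(k)\to K_n(\Qb)^{\Gal(\Qb/k)}$ is an isomorphism. Indeed, the Rost--Voevodsky theorem gives natural isomorphisms $K_n(F)\otimes\Z_\ell\cong H^1(F,\Z_\ell(m))$ for all primes $\ell$ and all totally imaginary number fields $F$ \cite[\S VI.8]{We}. The right side satisfies Galois descent because $H^0(F,\Z_\ell(m))=0$.
\item[(K3)] The map $K_n(\Qb)\to K_n(\C)$ is injective \cite[\S VI.1]{We}. The map $K_{2m}(\C;\Z/q)\to\pi_{2m}(BU;\Z/q)$ is an isomorphism for every $q$ \cite{Sus}.
\item[(K4)] There is a class $\hat c_m\in H^n(\GL(\C);\C/\Z)$ whose Bockstein is, up to sign, the Chern class $c_m$. The pullbacks of $\hat c_m$ and $b$ to a finite complex are constant along smooth paths of representations of its fundamental group \cite{CS,Rez}.
\end{itemize}

\begin{lemma}\label{lem:rigid}
There are an integer $e_n\geq1$ and homomorphisms $\kappa:H_n(\GL(R))\to K_n(R)$, natural in the commutative ring $R$, with the following properties.
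\begin{enumerate}
\item For $R=\C$ we have $\reg\circ\kappa=e_nb$.
\item Let $Y$ be a connected affine algebraic set over $\Qb$, and let $z\in H_n(\GL(\Qb[Y]))$. Write $z(y)$ for the specialization at $y$. Then $b(z(y))$ is independent of $y\in Y(\C)$, and $\kappa(z(y))\in K_n(\Qb)$ is independent of $y\in Y(\Qb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb S_{\leq n}$ be the Postnikov truncation of the sphere spectrum. The cofibre of $\mathbb S_{\leq n}\to H\Z$ has finitely many nonzero homotopy groups, all finite. Hence some multiple $e\geq1$ of the identity of $H\Z$ lifts to $\mathbb S_{\leq n}$. Smash this lift with the connective $K$-theory spectrum $\mathbf K(R)$ and precompose with homology suspension. We obtain a natural map
\[ \pi:H_n(\GL(R))=H_n(B\GL(R)^+)\to H_n(\mathbf K(R))\to K_n(R) \]
whose composite with the Hurewicz map is multiplication by $e$.

By the Milnor--Moore theorem, $H_n(\GL(\C);\Q)$ is spanned by the Hurewicz image and by products of classes of positive degree. Suspension kills such products, and so does the additive class $b$. Thus $\reg\circ\pi=eb$. Put $\kappa=(m-1)!\,\pi$ and $e_n=(m-1)!\,e$. This proves (1).

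Every class in $H_n(\GL(\Qb[Y]))$ comes from a finite complex, and any two points of $Y(\C)$ are joined by a piecewise smooth path. So $b(z(y))$ is constant by (K4). For $y,y'\in Y(\Qb)$ put $x=\pi(z(y))-\pi(z(y'))$. Applying the same argument to all Galois conjugates of $(Y,z)$ and using (K1), we find that $qx=0$ for some $q\geq2$. Applying (K4) to the Hurewicz image of $\pi(z)\in K_n(\Qb[Y])$, we find that $\hat c_m(x)=0$.

Extend $x$ to a map $\tilde x$ from the Moore space $X=S^n\cup_qD^{n+1}$ to $B\GL(\C)^+$. Then $\tilde x^*\hat c_m=0$, so the associated element of $\widetilde K^0(X)=\Z/q$ has $c_m=0$. By Bott's integrality theorem, $c_m:\widetilde K^0(X)\to H^{2m}(X;\Z)=\Z/q$ is multiplication by $\pm(m-1)!$. Now (K3) gives $(m-1)!\,\tilde x=0$, and hence $(m-1)!\,x=0$.
\end{proof}

\section{Reformulation of the volume with torus cycles}\label{sec:volume}

Fix $o\in\Hn$. Let $v(g_0,\dots,g_n)$ be the signed volume of the geodesic simplex $[g_0o,\dots,g_no]$. This is a bounded continuous cocycle on $G$. For $\eta\in\partial\Hn$, let $u_\eta(g_0,\dots,g_{n-1})$ be the signed volume of $[\eta,g_0o,\dots,g_{n-1}o]$. On the stabilizer of $\eta$, this is a bounded continuous cochain with $\delta u_\eta=v$.

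Let $\Gamma$ be a torsion-free lattice with cusp groups $\Gamma_1,\dots,\Gamma_s$, where $s=0$ is allowed. The relative fundamental class of $M$ is represented by a chain $c_0\in C_n(\Gamma)$ and fundamental cycles $t_j\in C_{n-1}(\Gamma_j)$ with $\partial c_0=\sum t_j$. Since $\Gamma_j$ is amenable, $\rho^*v$ has a bounded primitive $u_j$ on $\Gamma_j$, unique up to a coboundary. The definition in \cite{BBI13} then reads
\begin{equation}\label{eq:def}
\vol(\rho)=v(\rho c_0)-\sum_ju_j(t_j).
\end{equation}
Put $A=\Z^{n-1}$, and fix a cycle $t\in C_{n-1}(A)$ generating $H_{n-1}(A)$.

\begin{lemma}\label{lem:volume}
There is an integer $q_n\geq1$, depending only on $n$, for which the following holds. There are embeddings $\iota_j:A\to\Gamma_j$ and a chain $c\in C_n(\Gamma)$ with $\partial c=\sum_j\iota_jt$. For every $\rho:\Gamma\to G$, the group $\rho\iota_j(A)$ lies in a conjugate $L_j$ of $L$. If $\eta_j$ is the fixed point of $L_j$, then
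\[ q_n\vol(\rho)=v(\rho c)-\sum_ju_{\eta_j}(\rho\iota_jt). \]
\end{lemma}

\begin{proof}
By Bieberbach's theorems, the translation subgroup $\Lambda_j\cong\Z^{n-1}$ of $\Gamma_j$ has index bounded in terms of $n$. Let $q_n$ be $2^{n-1}$ times a common multiple of the possible indices. Choose $\iota_j$ with image in $2\Lambda_j$ and of index $q_n$ in $\Gamma_j$. With the right orientation, $\iota_jt=q_nt_j+\partial c_j$ for some $c_j\in C_n(\Gamma_j)$. Put $c=q_nc_0+\sum c_j$. Then \eqref{eq:def} gives $q_n\vol(\rho)=v(\rho c)-\sum u_j(\iota_jt)$.

The abelian group $\rho(\Lambda_j)$ fixes a point of $\Hn\cup\partial\Hn$. The squares of the elements of an abelian group of orthogonal matrices lie in a maximal torus. Moreover, a maximal torus of $\SO(n)$ is conjugate into $L$, since $n$ is odd. Hence $\rho(2\Lambda_j)$ lies in a conjugate $L_j$ of $L$. On $A$, the pullbacks of $u_j$ and $u_{\eta_j}$ are bounded primitives of the same cocycle. They differ by a coboundary, so they agree on $t$.
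\end{proof}

\section{Construction of a cap}\label{sec:cap}

In this section we fill the boundary tori by a chain that depends algebraically on the holonomy. For $1\leq j\leq n-1$ put
\[ \alpha_j=(-1)^{j-1}\frac{(n-1)!}{j}\binom{n-1}{j}. \]
These integers satisfy
\begin{equation}\label{eq:alpha}
\sum_j\alpha_jj=(n-1)!,\qquad\sum_j\alpha_jj^p=0\quad(2\leq p\leq n-1).
\end{equation}
For a homomorphism $\mu$ from $A$ to a group of diagonal matrices over a commutative ring $R$, define
\[ \langle\mu\rangle=\sum_j\alpha_j[\mu^{\oplus j}t]\in H_{n-1}(\Mon(R)). \]
The purpose of the coefficients is to make this class additive. The construction is a form of the usual projection of a Hopf algebra onto its primitive elements.

\begin{lemma}\label{lem:additive}
We have $\langle\mu\oplus\mu'\rangle=\langle\mu\rangle+\langle\mu'\rangle$ and
\[ \langle\Sym^2\mu\rangle-\langle\Lambda^2\mu\rangle=2^{n-1}\langle\mu\rangle. \]
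\end{lemma}

\begin{proof}
Let $W=A^{n-1}\rtimes\mathfrak S_{n-1}$. Map $A$ to $W\times W$ diagonally, using the first $j$ copies of $A$ in the first factor and the first $l$ copies in the second. Let $y_{j,l}\in H_{n-1}(W\times W)$ be the image of $[t]$.

Expand the top exterior power of $A$. This writes $y_{j,l}$ as a sum of terms indexed by the maps
\[ \{1,\dots,n-1\}\to\{1,\dots,j\}\sqcup\{1,\dots,l\}. \]
Inner automorphisms act trivially on homology, so a term depends only on the orbit of its map under $\mathfrak S_{n-1}\times\mathfrak S_{n-1}$. Suppose the maps in an orbit take $p$ values in the first set and $p'$ in the second. That orbit contributes $(j)_p(l)_{p'}$ terms, where $(j)_p=j(j-1)\cdots(j-p+1)$.

It follows that $y_{j,j}-y_{j,0}-y_{0,j}$ is a combination of classes independent of $j$, with coefficients $(j)_p(j)_{p'}$, where $p,p'\geq1$ and $p+p'\leq n-1$. These polynomials in $j$ are divisible by $j^2$. By \eqref{eq:alpha},
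\[ \sum_j\alpha_j(y_{j,j}-y_{j,0}-y_{0,j})=0. \]
Together with block permutations, $\mu$ and $\mu'$ define a homomorphism $W\times W\to\Mon(R)$. It sends $y_{j,l}$ to $[(\mu^{\oplus j}\oplus\mu'^{\oplus l})t]$. This proves additivity.

Let $\mu_2(a)=\mu(2a)$. Since $\mu$ is a sum of characters, $\Sym^2\mu$ is conjugate to $\Lambda^2\mu\oplus\mu_2$ by a permutation matrix. Doubling multiplies $[t]$ by $2^{n-1}$, so $\langle\mu_2\rangle=2^{n-1}\langle\mu\rangle$. The second identity follows.
\end{proof}

Fix $N$, and let $E$ be the standard representation of $\GL_N$. Give $\Sym^2E$ and $\Lambda^2E$ their monomial bases in lexicographic order. They then send triangular matrices to triangular matrices and commute with taking the diagonal part. The formal combination
\[ \Psi=\sum_j\alpha_j\Big((\Sym^2E)^{\oplus j}-(\Lambda^2E)^{\oplus j}-2^{n-1}E^{\oplus j}\Big) \]
defines a chain map $C_*(\GL_N(R))\to C_*(\GL(R))$, natural in $R$. Let $b'=b\circ\Psi$. This is a continuous cocycle on $\GL_N(\C)$.

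\begin{lemma}\label{lem:weight}
In $H^n_c(\GL_N(\C))$ we have $[b']=(n-1)!\,(2^m-2^{n-1})[b]$.
\end{lemma}

\begin{proof}
By the van Est isomorphism we may compute with invariant forms. On $E\otimes E$ the form $\theta$ becomes $\Theta=\theta_1+\theta_2$, where $\theta_1=\theta\otimes1$ and $\theta_2=1\otimes\theta$. These $1$-forms anticommute, so
\begin{equation}\label{eq:Theta}
\Theta^n=(\theta_1+\theta_2)(\theta_1^2+\theta_2^2)^{m-1}.
\end{equation}
This is a sum of $2^m$ terms $\theta_1^p\theta_2^{n-p}$. The trace on $\Sym^2E$ minus the trace on $\Lambda^2E$ is the trace against the flip of $E\otimes E$. For each term it equals $\tr(\theta^n)$. So $\Sym^2E-\Lambda^2E$ multiplies $\beta$ by $2^m$. Now use additivity of $\beta$ and \eqref{eq:alpha}.
\end{proof}

\begin{proposition}\label{prop:cap}
To every homomorphism $\tau:A\to B_N(R)$, with $R$ a commutative $\Q$-algebra, one can assign a chain $w(\tau)\in C_n(\GL(R))$ such that:
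\begin{enumerate}
\item $w$ is natural in $R$, and $\partial w(\tau)=\Psi\tau t$;
\item there is a continuous cochain $p'$ on $B_N(\C)$ with $\delta p'=b'$ and $b(w(\tau))=p'(\tau t)$ for all $\tau:A\to B_N(\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor $R\mapsto\Hom(A,B_N(R))$ is represented by a $\Q$-algebra $R_0$. We define $w$ for the universal homomorphism $\tau$ and then specialize. Let $\tau_0$ be the diagonal part of $\tau$, and let $N'$ bound the dimensions of the representations occurring in $\Psi$.

By Lemma \ref{lem:borel}, there is $w_1\in C_n(B_{N'}(R_0))$ with $\partial w_1=\Psi\tau t-\Psi\tau_0t$. By Lemma \ref{lem:additive}, there is $w_2\in C_n(\Mon(R_0))$ with $\partial w_2=\Psi\tau_0t$. The chain $w=w_1+w_2$ satisfies (1).

The cocycle $b$ vanishes on $D_{N'}(\C)$. By Lemma \ref{lem:borel} it has a continuous primitive $p$ on $B_{N'}(\C)$. The restriction of $p$ to $D_{N'}(\C)$ is a cocycle. Subtracting its pullback under the projection, we may assume that this restriction is zero. For complex $\tau$ we now have $b(w_2(\tau))=0$ and $b(w_1(\tau))=p(\Psi\tau t)$. So $p'=p\circ\Psi$ satisfies (2).
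\end{proof}

Now let $\tau:A\to\GL_N(R)$ and $g\in\GL_N(R)$, and suppose that $\tau^g$ is upper triangular. We define
\[ \capp(\tau,g)=\Psi P_g\tau t+w(\tau^g). \]
This chain is natural in $R$, and $\partial\capp(\tau,g)=\Psi\tau t$.

\begin{lemma}\label{lem:flag}
Let $\tau:A\to\GL_N(\Qb)$, and suppose that $g,g'\in\GL_N(\Qb)$ both make $\tau$ upper triangular. Then $\kappa$ vanishes on the class of the cycle $\capp(\tau,g)-\capp(\tau,g')$.
\end{lemma}

\begin{proof}
The triples $(\tau,g,g')$ of this kind form an affine algebraic set $Y$. The cycle is defined over $\Qb[Y]$ and is zero at $(1,1,1)$. By Lemma \ref{lem:rigid} it suffices to show that $Y(\C)$ is connected.

The Borel subgroups $gB_Ng^{-1}$ and $g'B_Ng'^{-1}$ contain a common maximal torus $D'$. Choose a one-parameter subgroup of $D'$ that contracts the unipotent radical of the first. Conjugating $\tau$ by it, and keeping $g,g'$ fixed, we stay in $Y$ and converge to a homomorphism $A\to D'$. The group $\Hom(A,D')$ is connected, so we can continue to $(1,g,g')$. From there we move $g$ and $g'$ to the identity.
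\end{proof}

\section{Construction of a $K$-theory class}\label{sec:class}

\begin{lemma}\label{lem:spin}
There is a representation $\sigma:\mathbf G\to\GL_N$, defined over $\Q(\sqrt{-1})$, such that $\sigma^*[b']=a_n[v]$ in $H^n_c(G)$ for a nonzero integer $a_n$.
\end{lemma}

\begin{proof}
Our quadratic form is split over $\Q(\sqrt{-1})$, so its half-spin representations are defined over that field. The tensor square $\sigma$ of one of them descends to $\mathbf G$.

In a half-spin representation, the unit infinitesimal translations at $o$ along the coordinate axes act by $\gamma_1/2,\dots,\gamma_n/2$. Here the $\gamma_j$ are anticommuting Hermitian involutions of $\C^{2^{m-1}}$, and their product is $\pm(\sqrt{-1})^{m-1}$. Thus $\theta=\sum\gamma_jdx_j$ at $o$, and $\beta$ pulls back to $\pm2^{m-1}n!$ times the volume form.

Positive even powers of $\theta$ have trace zero. By \eqref{eq:Theta}, passing to the tensor square therefore multiplies $\tr(\theta^n)$ by $2\cdot2^{m-1}$. Finally apply Lemma \ref{lem:weight}, noting that $m\neq n-1$ because $n\geq5$.
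\end{proof}

Let $\Gamma$, $c$ and $\iota_j$ be as in Lemma \ref{lem:volume}, and let $Z$ be a connected component of $\Hom(\Gamma,\mathbf G(\C))$. Consider the affine algebraic set
\[ \widetilde Z=\{(\rho,g_1,\dots,g_s)\in Z\times\GL_N^s:\ (\sigma\rho\iota_j)^{g_j}\text{ is upper triangular for all }j\}. \]
It is defined over $k_Z$. It maps onto $Z$, since commuting matrices can be triangularized together. For $y=(\rho,g_1,\dots,g_s)\in\widetilde Z$ put
\begin{equation}\label{eq:cycle}
z(y)=\Psi\sigma\rho c-\sum_j\capp(\sigma\rho\iota_j,g_j).
\end{equation}
This is an $n$-cycle, defined over the coordinate ring of $\widetilde Z$.

\begin{proposition}\label{prop:class}
There is $\kappa_Z\in K_n(k_Z)$ such that $e_nb(z(y))=\reg(\kappa_Z)$ for every $y\in\widetilde Z(\C)$.
\end{proposition}

\begin{proof}
Let $Y_1,\dots,Y_l$ be the connected components of $\widetilde Z$. By Lemma \ref{lem:rigid}, $\kappa(z(y))$ has a constant value $\kappa_j$ on $Y_j(\Qb)$, and $e_nb(z(y))=\reg(\kappa_j)$ on $Y_j(\C)$.

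Each $Y_j$ is invariant under right multiplication by the connected group $B_N^s$. Since $\GL_N/B_N$ is complete, the image $Z_j$ of $Y_j$ in $Z$ is Zariski closed. Suppose that $Z_j$ meets $Z_{j'}$. Then they share a $\Qb$-point, which lifts to $\Qb$-points of both $Y_j$ and $Y_{j'}$. The two cycles \eqref{eq:cycle} differ only in their caps, so $\kappa_j=\kappa_{j'}$ by Lemma \ref{lem:flag}. The closed sets $Z_j$ cover the connected set $Z$. Hence all $\kappa_j$ are equal to one class $\kappa_Z\in K_n(\Qb)$.

An element $\gamma\in\Gal(\Qb/k_Z)$ preserves $\widetilde Z(\Qb)$, and $z(\gamma y)=\gamma z(y)$ by naturality. So $\gamma$ fixes $\kappa_Z$. By (K2), $\kappa_Z$ belongs to $K_n(k_Z)$.
\end{proof}

\section{Odd-dimensional case}\label{sec:odd}

It remains to show that the caps contribute exactly the cusp terms of the volume.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:spin}, $\sigma^*b'=a_nv+\delta f$ for a continuous cochain $f$ on $G$. Let $\rho\in Z\cap\Hom(\Gamma,G)$, and take $L_j$ and $\eta_j$ from Lemma \ref{lem:volume}. By Lie's theorem there is $g_j\in\GL_N(\C)$ such that $\sigma^{g_j}$ is upper triangular on the whole of $L_j$. Then $y=(\rho,g_1,\dots,g_s)$ lies in $\widetilde Z(\C)$.

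Define a continuous $(n-1)$-cochain on $L_j$ by
\[ \omega_j=a_nu_{\eta_j}+f-\sigma^*(b'\circ P_{g_j})-(\sigma^{g_j})^*p'. \]
Evaluate $b$ on \eqref{eq:cycle}. By Proposition \ref{prop:cap}(2) and Lemma \ref{lem:volume},
\begin{align*}
b(z(y))&=a_nv(\rho c)+\sum_j\big(f-\sigma^*(b'\circ P_{g_j})-(\sigma^{g_j})^*p'\big)(\rho\iota_jt)\\
&=a_nq_n\vol(\rho)+\sum_j\omega_j(\rho\iota_jt).
\end{align*}
The cochain $\omega_j$ is closed, because
\[ \delta\omega_j=a_nv+(\sigma^*b'-a_nv)-\big(\sigma^*b'-(\sigma^{g_j})^*b'\big)-(\sigma^{g_j})^*b'=0. \]
Since $H_c^{n-1}(L_j)=0$, it vanishes on the cycle $\rho\iota_jt$. Proposition \ref{prop:class} now gives
\[ \reg(\kappa_Z)=e_na_nq_n\vol(\rho). \]
Take $d_n=e_n|a_n|q_n$, and change the sign of $\kappa_Z$ if necessary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), restrict the path to a torsion-free subgroup of finite index. The volumes in (2) lie in $d_n^{-1}\reg(K_n(k))$, so (K1) applies. For $k=\Q(\sqrt{-1})$ this group is cyclic. It contains the covolume of any torsion-free subgroup of finite index in $G\cap\mathbf G(\Z)$, which proves (3).
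\end{proof}

\section{The natural map}\label{sec:natural}

From now on $n\geq4$ has either parity, and lattices may have torsion. Put $S=\partial\Hn$. Let $\nu_x$ and $d_x$ be the visual probability measure and the visual angle on $S$ seen from $x$. Let $\mathcal B(x,\xi)$ be the Busemann function vanishing at $o$.

We consider measurable maps $\varphi:S\to S$ for which $\varphi_*\nu_o$ has no atoms. The natural map $F_\varphi:\Hn\to\Hn$ of \cite{BCG95} sends $x$ to the barycentre of $\varphi_*\nu_x$. This is the unique solution $y$ of
\begin{equation}\label{eq:bar}
\int_S\nabla\mathcal B(y,\varphi(\xi))\,e^{-(n-1)\mathcal B(x,\xi)}\,d\nu_o(\xi)=0.
\end{equation}
It is smooth, $F_{\mathrm{id}}=\mathrm{id}$, and $F_{h\varphi g}=hF_\varphi g$ for $g,h\in G$. We measure the distance from $\varphi$ to the M\"obius group by
\[ \Delta_\varphi(x)=\inf_{g\in G}\int_Sd_x(g\varphi(\xi),\xi)\,d\nu_x(\xi). \]
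Note that $\Delta_{h\varphi g}(x)=\Delta_\varphi(gx)$ and $\Delta_\varphi(x)\leq e^{nd(x,x')}\Delta_\varphi(x')$.

\begin{lemma}\label{lem:natural}
\begin{enumerate}
\item If $\varphi_i\to\mathrm{id}$ in measure, then $F_{\varphi_i}\to\mathrm{id}$ smoothly on compact sets.
\item We have $|\Jac F_\varphi|\leq1$, and $F_\varphi$ multiplies $(n-1)$-dimensional volumes by at most a constant depending only on $n$.
\item If $\Jac F_{\varphi_i}(x_i)\to1$, then $\Delta_{\varphi_i}(x_i)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the left sides of \eqref{eq:bar} converge smoothly in $(x,y)$, and the implicit function theorem applies.

For the rest, normalize $x=F_\varphi(x)=o$ and identify $S$ with the unit sphere of $T_o\Hn$. Put $H=\int\varphi\varphi^Td\nu_o$ and $Q=\int\varphi(\xi)\xi^Td\nu_o$. Differentiating \eqref{eq:bar} gives $(I-H)\,dF_\varphi=(n-1)Q$. Also
\begin{equation}\label{eq:CS}
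H-nQQ^T=\int(\varphi(\xi)-nQ\xi)(\varphi(\xi)-nQ\xi)^Td\nu_o\geq0.
\end{equation}
Let $1>h_1\geq\dots\geq h_n\geq0$ be the eigenvalues of $H$, whose sum is $1$. It follows that the $j$-th singular value of $dF_\varphi$ is at most
\[ s_j=\frac{n-1}{\sqrt n}\cdot\frac{\sqrt{h_j}}{1-h_j}. \]
By \cite[Appendix B]{BCG95}, $s_1\cdots s_n\leq1$, with equality only for $H=I/n$. We have $\sqrt{h_2h_3}\leq1-h_1$, and $h_j\leq1/2$ for $j\geq2$. Since $n-1\geq3$, the product $s_1\cdots s_{n-1}$ is bounded. This proves (2).

If the Jacobian tends to $1$, the last bound keeps $h_n$ away from $0$. By compactness and the equality case, $H\to I/n$. Then all $s_j$ tend to $1$, so $dF_\varphi$ and $nQ$ approach $\SO(n)$. The trace of \eqref{eq:CS} tends to zero, which proves (3).
\end{proof}

If $\rho:\Gamma\to G$ is elementary, its image has amenable closure and $\vol(\rho)=0$. Otherwise there is a measurable $\rho$-equivariant map $\varphi:S\to S$ \cite{BM}. The measure $\varphi_*\nu_o$ has no atoms. Indeed, $\Gamma$ is ergodic on $S\times S$, so an atom would force $\varphi$ to be constant. Thus $F_\varphi$ is defined and is $\rho$-equivariant.

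\begin{lemma}\label{lem:integral}
For nonelementary $\rho$ we have $\vol(\rho)=\int_M\Jac F_\varphi$.
\end{lemma}

\begin{proof}
Passing to a finite cover, we may assume that $M$ is a manifold with torus cusps. Cut each cusp along a horospherical torus. Beyond it, replace $F_\varphi$ by the geodesic cone to a fixed point of the image of the cusp group. The result is a pseudo-developing map, so the integral of its Jacobian is $\vol(\rho)$ \cite[Section 3]{KK}, \cite{Ki16}.

The volume of a geodesic cone in $\Hn$ is at most $1/(n-1)$ times the area of its base, both counted with multiplicity. By Lemma \ref{lem:natural}(2), the cones contribute at most a constant times the area of the tori. This area tends to zero as the tori move out to infinity.
\end{proof}

\section{Uniform gap}\label{sec:gap}

For $\xi\in S$, let $\xi(R)$ be the point at distance $R$ from $o$ in the direction of $\xi$.

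\subsection{Spheres around thin points}
We regard elements of the Lie algebra $\mathfrak g$ of $G$ as vector fields on $S$.

\begin{lemma}\label{lem:abelian}
A nilpotent subalgebra $\mathfrak a\subset\mathfrak g$ is abelian. The zeros of its nonzero elements lie in a finite union of round spheres of codimension two in $S$.
\end{lemma}

\begin{proof}
The corresponding connected group fixes a point of $\Hn\cup S$. If this point is in $\Hn$, then $\mathfrak a$ lies in a maximal torus of $\mathfrak{so}(n)$. At a zero of a nonzero element, one of the complex coordinates rotated by this torus must vanish.

Otherwise $\mathfrak a$ consists of infinitesimal similarities of $\R^{n-1}$. Their linear parts form a nilpotent, hence abelian, subalgebra of $\R\oplus\mathfrak{so}(n-1)$. Split $\R^{n-1}$ into copies of $\C$ and at most one copy of $\R$, so that $X\in\mathfrak a$ has components $\lambda_j(X)z_j+b_j(X)$. If $\lambda_j\not\equiv0$, nilpotency excludes nonzero translations in the $j$-th factor. The $j$-th components then commute and have a common zero, which we take as the origin. So $\mathfrak a$ is abelian, and for each $j$ either $\lambda_j$ or $b_j$ vanishes identically.

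Suppose that $X$ vanishes at a point whose complex coordinates are all nonzero. Then $\lambda_j(X)=0$ for each complex factor. All $\lambda_j(X)$ have the same real part, so $X$ is a translation, and hence $X=0$.
\end{proof}

Let $\|\cdot\|_x$ be the norm on $\mathfrak g$ given by the Killing form and the Cartan involution at $x$. For a discrete subgroup $\Gamma<G$ put
\[ \ell_\Gamma(x)=\min\{\|X\|_x:\ X\neq0,\ \exp X\in\Gamma\}>0. \]
By the Zassenhaus theorem \cite[Theorem 8.16]{Ra}, the elements of $\Gamma$ in a fixed neighbourhood of the identity lie in a connected nilpotent subgroup. By Lemma \ref{lem:abelian} they commute, and so do their logarithms. Hence there is $\mu=\mu(n)>0$ such that, for every $x$,
\begin{equation}\label{eq:Z}
\exp X,\exp Y\in\Gamma,\quad\|X\|_x,\|Y\|_x\leq\mu\quad\Longrightarrow\quad[X,Y]=0.
\end{equation}

\begin{lemma}\label{lem:sphere}
Let $\Gamma_i<G$ be discrete with $\ell_{\Gamma_i}(o)\to0$. After passing to a subsequence, there are $R_i\to\infty$ and a connected open set $U\subset S$ of full measure such that
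\[ \liminf_{i\to\infty}\ \inf_{\xi\in K}\ell_{\Gamma_i}(\xi(R_i))>0\qquad\text{for every compact }K\subset U. \]
\end{lemma}

\begin{proof}
Write $\ell_i=\ell_{\Gamma_i}(o)$, let $X_i$ realize this minimum, and define $R_i$ by $e^{R_i}\ell_i=\mu$. Let $\mathfrak a_i$ be the span of all $X$ with $\exp X\in\Gamma_i$ and $\|X\|_o\leq\mu$. By \eqref{eq:Z} it is abelian. Pass to a subsequence along which $\mathfrak a_i\to\mathfrak a$ and $X_i/\ell_i\to X\in\mathfrak a$. Let $U$ be the complement of the spheres given by Lemma \ref{lem:abelian} for $\mathfrak a$.

The translations along the ray from $o$ to $\xi$ give a decomposition $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$, depending continuously on $\xi$, with
\begin{equation}\label{eq:norm}
\|Y\|_{\xi(R)}^2=e^{2R}\|Y_-\|_o^2+\|Y_0\|_o^2+e^{-2R}\|Y_+\|_o^2.
\end{equation}
The fields in $\mathfrak g_0\oplus\mathfrak g_+$ vanish at $\xi$. A nonzero field in $\mathfrak g_+$ has no other zero.

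Suppose that the conclusion fails. Along a subsequence there are $\xi_i\to\xi\in U$ and $Y_i\neq0$ with $\exp Y_i\in\Gamma_i$ and $\|Y_i\|_{\xi_i(R_i)}\to0$. We may assume that $Y_i/\|Y_i\|_o\to Y$. Since $e^{R_i}\|Y_i\|_o\geq\mu$, formula \eqref{eq:norm} gives $Y_-=0$. So $Y$ vanishes at $\xi$.

If $\|Y_i\|_o\leq\mu$ infinitely often, then $Y\in\mathfrak a$, contradicting $\xi\in U$. Otherwise \eqref{eq:norm} also gives $Y_0=0$, so $\xi$ is the only zero of $Y$. We have $\|X_i\|_{\xi_i(R_i)}\leq e^{R_i}\ell_i=\mu$. Applying \eqref{eq:Z} at $\xi_i(R_i)$ and passing to the limit, we get $[X,Y]=0$. Thus the nonzero field $X\in\mathfrak a$ vanishes at $\xi$, again contradicting $\xi\in U$.
\end{proof}

\subsection{From a sphere to its centre}
We need a form of Reshetnyak's stability theorem \cite{Res}. We include a proof of the version we use. It relies on $\dim S\geq3$.

\begin{lemma}\label{lem:liouville}
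Let $U\subset S$ be open and connected. Let $\psi_i$ be orientation-preserving local diffeomorphisms into $S$. Suppose that on each compact subset of $U$ they are defined for large $i$ and their dilatations tend uniformly to $1$. Then there are $g_i\in G$ with $g_i\psi_i\to\mathrm{id}$ locally uniformly on $U$.
\end{lemma}

\begin{proof}
Assume first that every point lies in a ball on which $\psi_i$ is injective for large $i$. On such a ball, compose with elements of $G$ so as to fix three points. The resulting quasiconformal embeddings form a normal family with $1$-quasiconformal limits \cite[\S\S19--21, 37]{Va}. These limits are M\"obius by Liouville's theorem \cite{Ge}. So suitable $g_i$ exist on each ball. For two overlapping balls, the two sequences differ by elements tending to the identity. The conclusion follows because $U$ is connected.

We now verify the assumption. Use Euclidean coordinates, and take a closed ball $\overline B(\xi_0,2s)\subset U$. For $|\xi-\xi_0|\leq s$, let $r_i(\xi)$ be the largest $r\leq s$ such that $\psi_i$ is injective on $B(\xi,r)$. This function is positive and continuous.

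Suppose that $r_i(\xi_0)\to0$ along a subsequence. Let $\xi_i$ maximize $(s-|\xi-\xi_0|)/r_i(\xi)$. The maximum $m_i$ tends to infinity. Translate and rescale the source so that $\xi_i=0$ and $r_i(\xi_i)=1$. By maximality, the rescaled map is injective on every ball of radius $1/2$ centred in $B(0,m_i/2)$. The first paragraph applies on $\R^{n-1}$, so after composition with elements of $G$ these maps tend to the identity. For large $i$, two points of $B(0,2)$ with the same image are then less than $1/2$ apart, and so they coincide. This contradicts $r_i(\xi_i)=1$.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $U\subset S$ be connected, open and of full measure, and let $R_i\to\infty$. If $\Delta_{\varphi_i}(\xi(R_i))\to0$ locally uniformly for $\xi\in U$, then $\Delta_{\varphi_i}(o)\to0$.
\end{lemma}

\begin{proof}
Write $F_i=F_{\varphi_i}$. Let $\psi_i(\xi)$ be the endpoint of the geodesic ray with initial vector $\frac{d}{dR}F_i(\xi(R))|_{R=R_i}$, whenever this vector is nonzero.

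Use the upper half-space model with $o=(0,1)$. Let $\xi_i$ be any sequence in a compact subset of $U$. Choose $a_i\in G$ with $a_io=\xi_i(R_i)$ and $a_i0=\xi_i$. By hypothesis there are $h_i\in G$ with $h_i\varphi_ia_i\to\mathrm{id}$ in measure. By Lemma \ref{lem:natural}(1), $h_iF_ia_i\to\mathrm{id}$ smoothly. Under $a_i^{-1}$, the spheres of radius $R_i$ about $o$ converge smoothly to the horosphere at height $1$, and their outer normals converge to its downward normal. Hence
\begin{equation}\label{eq:psi}
h_i\psi_ia_i\to\mathrm{id}\quad\text{in }C^1\text{ on compact subsets of }\R^{n-1}.
\end{equation}
As the sequence $\xi_i$ was arbitrary, the maps $\psi_i$ satisfy the hypotheses of Lemma \ref{lem:liouville}. After replacing $\varphi_i$ by $g_i\varphi_i$, we may assume that $\psi_i\to\mathrm{id}$ locally uniformly on $U$.

Take $\xi_i,a_i,h_i$ as before, and let $V_r\subset\R^{n-1}$ be the ball of radius $r$ about $0$. By \eqref{eq:psi}, $h_i\psi_ia_i(V_3)\supset V_2$ for large $i$. Also, $h_i\varphi_ia_i$ sends all but a fraction $o(1)$ of $V_1$ into $V_2$. The maps $a_i$ have uniformly bounded distortion on $V_1$. Therefore $\varphi_i$ sends all but a fraction $o(1)$ of $a_iV_1$ into $\psi_i(a_iV_3)$. This last set lies within distance $o(1)$ of $\xi_i$.

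The set $a_iV_1$ is a round ball centred at $\xi_i$, whose radius depends only on $R_i$ and tends to zero. The estimates are uniform for centres in a compact subset of $U$. Averaging over the centres shows that $\varphi_i\to\mathrm{id}$ in measure on $U$, and hence on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Conjugation by a reflection changes the sign of the volume. It is thus enough to consider pairs $(\Gamma_i,\rho_i)$ with $\vol(M_i)-\vol(\rho_i)\to0$, and to show that $\rho_i$ is conjugate to the inclusion for large $i$.

By the Kazhdan--Margulis theorem \cite[Chapter XI]{Ra}, the covolumes are bounded below. So $\rho_i$ is nonelementary for large $i$. Let $\varphi_i$ be its boundary map and $F_i=F_{\varphi_i}$. By Lemmas \ref{lem:natural} and \ref{lem:integral}, the function $1-\Jac F_i$ is nonnegative and its integral over $M_i$ tends to zero.

Fix $\delta>0$, and suppose that $\ell_{\Gamma_i}(x)\geq\delta$. A packing argument in $G$ bounds the number of $\gamma\in\Gamma_i$ with $d(x,\gamma x)\leq2$ in terms of $\delta$ and $n$. So the unit ball about $x$ maps to $M_i$ with bounded multiplicity. It therefore contains a point where $\Jac F_i\geq1-o(1)$, uniformly in $x$. Lemma \ref{lem:natural}(3) gives
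\begin{equation}\label{eq:thick}
\sup\{\Delta_{\varphi_i}(x):\ \ell_{\Gamma_i}(x)\geq\delta\}\to0\qquad\text{for every }\delta>0.
\end{equation}

We claim that $\sup_x\Delta_{\varphi_i}(x)\to0$. If not, pass to a subsequence and conjugate the $\Gamma_i$ so that $\Delta_{\varphi_i}(o)$ is bounded away from zero. By \eqref{eq:thick}, $\ell_{\Gamma_i}(o)\to0$. Take $R_i$ and $U$ from Lemma \ref{lem:sphere}. By \eqref{eq:thick} again, $\Delta_{\varphi_i}(\xi(R_i))\to0$ locally uniformly on $U$. Lemma \ref{lem:centre} gives $\Delta_{\varphi_i}(o)\to0$, a contradiction.

By the claim and Lemma \ref{lem:natural}(1), for large $i$ the singular values of $dF_i$ lie in $[1/2,2]$ everywhere. Then $F_i$ is a covering map of $\Hn$, hence a bi-Lipschitz diffeomorphism. By equivariance, $\rho_i$ is an isomorphism onto a lattice. Mostow--Prasad rigidity shows that it is conjugate to the inclusion.
\end{proof}

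\section{Limits of the results}\label{sec:sharp}

\subsection{Dimensions $2$ and $3$}
For a cusped manifold of dimension $2$ or $3$, the volumes of representations fill an interval ending at $\vol(M)$ \cite[Sections 8 and 9]{KK}. So Theorem \ref{thm:gap} fails in both dimensions, and Theorem \ref{thm:main} fails for $n=3$. The cycle \eqref{eq:cycle} still exists for $n=3$, but the factor $2^m-2^{n-1}$ is zero.

\subsection{Even dimensions}
Corollary \ref{cor:main}(1) is false for even $n$, so it is not a formal consequence of local constancy. Let $J$ be a reflection of $\Hn$. For even $n$, the matrix $-J$ lies in the connected group $\mathbf G(\C)$. The inclusion and its conjugate by $J$ therefore lie in the same complex component. Their volumes are $\vol(M)$ and $-\vol(M)$.

\subsection{The size of the gap}
The constant $\varepsilon_n$ cannot be replaced by a function tending to infinity with $\vol(M)$. By Millson \cite{Mi}, there is a closed oriented hyperbolic $n$-manifold $M_1$ with an embedded, two-sided, nonseparating, totally geodesic hypersurface. Its $k$-fold cyclic cover $M_k$ consists of $k$ copies of $M_1$ cut along this hypersurface. Fold $\Hn$ along all lifts of the boundary of one copy. The folding map is equivariant for a representation $\rho_k$ in $G$. It is isometric on each piece and reverses orientation exactly over the chosen copy. Thus $\vol(M_k)-\vol(\rho_k)=2\vol(M_1)$ for all $k\geq2$.

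Theorem \ref{thm:gap} says that $0$ is isolated in the set of all differences $\vol(M)-\vol(\rho)$ in dimension $n\geq4$. We have not been able to decide whether this set meets every bounded interval in a finite set.

\end{document}
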